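\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\spb}{\mathbf{S}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Lo}{\Lambda_\circ}
\newcommand{\M}{\widehat M}
\newcommand{\nh}{\widehat\nabla}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Theorem}{Theorem}

\title{Stability of the First Eigenvalue of the Dirac Operator\\ on Quaternionic K\"ahler Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kramer, Semmelmann and Weingart showed that $\HP^n$ is the only compact quaternionic K\"ahler manifold attaining their lower bound for the Dirac spectrum. We prove a quantitative version of this theorem for all compact positive quaternionic K\"ahler spin orbifolds, with no assumption on the volume. Except on finite quotients of $\HP^n$, the spectrum is separated from the bound by a gap controlled by the mean $L^p$--norm of the curvature, provided $p>n+2$ for even $n$ and $p>n-1$ for odd $n$. These thresholds are optimal in every dimension, and so is the rate of the estimate in an interval above the threshold. In particular there is no gap depending on $n$ alone.
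\end{abstract}

\tableofcontents

\section{Introduction}

Friedrich's estimate \cite{fri} for the first eigenvalue of the Dirac operator is attained exactly on manifolds with Killing spinors. C.~B\"ar \cite{baer} described these manifolds through the holonomy of their cones. For a compact quaternionic K\"ahler spin manifold of dimension $4n\ge8$ and scalar curvature $\kappa>0$, W.~Kramer, U.~Semmelmann and G.~Weingart \cite{ksw1} proved the stronger estimate
\begin{equation}\label{ksw}
\lambda^2\ \ge\ \frac\kappa4\,\frac{n+3}{n+2}\,.
\end{equation}
They translated equality into a quaternionic Killing equation \cite{ksw2} and showed that it occurs only on $\HP^n$ \cite{ksw3}. G.~Habib \cite{habib} extended the estimate and the Killing equation to foliations.

How close can one come to equality? For smooth manifolds the answer follows from the recent proofs of the LeBrun--Salamon conjecture \cite{oai,hlw} and J.--L.~Milhorat's list of first eigenvalues of the Wolf spaces \cite{mil}: except on $\HP^n$, one has $\lambda^2\ge\frac\kappa4\frac{n+4}{n+2}$. For orbifolds no such list is available. There are infinitely many of them in each dimension \cite{gl,bgm}, and they collapse with unbounded curvature. Pinching arguments for almost Killing spinors under bounded geometry, as in \cite{roos}, therefore do not apply.

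In this article we answer the question for orbifolds. Throughout, $M$ is a compact connected quaternionic K\"ahler spin orbifold of dimension $4n\ge 8$, scaled so that $\kappa=16n(n+2)$. We write $W$ for the hyperk\"ahler part of its curvature tensor. It vanishes identically if and only if $M$ is locally isometric to $\HP^n$, that is, if and only if $M$ is a finite quotient of $\HP^n$. Put
$$
I_p:=\frac1{\operatorname{vol}M}\int_M|W|^p\,d\mathrm{vol}\,,\qquad
q:=\begin{cases}n+2&\text{if $n$ is even},\\ n-1&\text{if $n$ is odd}.\end{cases}
$$
The letters $c,C$ denote positive constants depending only on $n$ and on the exponents in the formula concerned.

\begin{Theorem}\label{main}
If $M$ is not a finite quotient of $\HP^n$, then for every eigenvalue $\lambda$ of the Dirac operator the defect $\delta:=\lambda^2-\frac\kappa4\frac{n+3}{n+2}$ satisfies
\begin{enumerate}
\item[(i)] $\delta\ge c\,I_p^{-2/(p-q)}$ for every $p>q$,
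\item[(ii)] $\delta\ge c\,(\max|W|)^{-2}$,
\item[(iii)] $\delta\ge\exp(-C\,I_q)$, provided $n\ne3$.
\end{enumerate}
\end{Theorem}

In particular, equality in (\ref{ksw}) forces $M$ to be a finite quotient of $\HP^n$. Every isometry of $\HP^n$ has a fixed point, so this contains the theorem of \cite{ksw3}. Our second result shows that the gap which exists for manifolds disappears for orbifolds, at the rate allowed by Theorem \ref{main}.

\begin{Theorem}\label{sharp}
For every $n\ge2$ and all large even $N$ there is an orbifold $M_N$ as in Theorem \ref{main} whose first eigenvalue has defect $cN^{-2}\le\delta\le CN^{-2}$, and for which
$$
I_p\le C\quad(1\le p<q),\qquad I_q\le C\log N,\qquad I_p\le CN^{p-q}\quad(q<p<q+3).
$$
Moreover $\max|W|\le CN^2$. If $n=2$, then $\max|W|\le CN$. If $n=3$, then $I_q\le C$.
\end{Theorem}

Thus a bound on $I_p$ implies a spectral gap if and only if $p>q$, or $p=q$ and $n\neq3$. The exponential form of (iii) is optimal, and so is the exponent in (i) for $q<p<q+3$. For $n=2$ the exponents in (i) and (ii) are all optimal. For $n\ge3$ we do not determine the best exponent in (i) when $p\ge q+3$, and we only locate the best exponent in (ii) between $1$ and $2$. The constants are not explicit. No classification of quaternionic K\"ahler manifolds is used.

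The proof starts from the Killing connection and the hyperk\"ahler cone $\M$ used in \cite{ksw3}. There, a parallel spinor makes $\M$ reducible, and a theorem of S.~Gallot \cite{gallot} makes it flat. A small defect gives only a section which is almost parallel in $L^2$. The main step is a monotonicity formula which turns this into a pointwise estimate that survives collapse. The tangent bundle of $\M$ then splits approximately, and Gallot's argument is replaced by an integral identity.

The threshold has a simple meaning. On a product of cones, a non--flat factor of quaternionic dimension $m$ has curvature growing like $\dist^{-2}$ along a set of codimension $4m$, and this is not in $L^{2m}$. The largest factor that can occur has $2m=q$.

\section{The Killing Connection}

From now on $\int$ denotes the mean value over $M$, and $\|\cdot\|$ the corresponding $L^2$--norm. We write $\Delta=-\nabla^*\nabla$ and $R_{X,Y}=\nabla^2_{X,Y}-\nabla^2_{Y,X}$, and $e_i$ is a local orthonormal frame. Local calculations take place in orbifold charts. In our normalization $\mathrm{Ric}=4(n+2)g$ and $\lambda^2=4n(n+3)+\delta$.

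We recall the constructions of \cite{ksw3}. Let $H$ and $E$ be the defining representations of $\Sp(1)$ and $\Sp(n)$, and let $F=H\oplus E$. We use the same letters for the associated local bundles. The spinor bundle is the sum of the bundles $\spb_j=\Sym^jH\otimes\Lo^{n-j}E$, $0\le j\le n$, where $\Lo$ denotes the primitive part of the complex exterior power. A tangent vector $X$ is a quaternionic linear map $H\to E$, and $A_X:=X-X^*$ lies in $\mathfrak{sp}(F)$. The {\em Killing connection}
$$\nh_X:=\nabla_X+A_X$$
has curvature $W$, acting trivially on $H$. Let $S$ be the canonical $\mathbf{SO}(3)$--bundle over $M$ with its 3--Sasakian metric. The pull--back of $(F,\nh)$ to the cone $\M=\R^+\times_{t^2}S$ is the tangent bundle with the Levi--Civita connection of the hyperk\"ahler metric of \cite{swann}. The Killing bundle is
$$V:=\Lo^nF=V_0\oplus V_1\oplus V_-\,,\qquad V_0=\spb_0,\quad V_1=\spb_1,\quad V_-=\Lo^{n-2}E .$$
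The endomorphism $A_X$ exchanges $V_1$ with $V_0\oplus V_-$, and between $V_0$ and $V_1$ it is Clifford multiplication.

If $n$ is odd, the spin structure makes $H$, $E$ and $F$ globally defined. If $n$ is even, the spinor bundle and $V$ may be twisted by a flat real line bundle, which does not affect local formulas. In both cases a frame of $F$ identifies the fibre of $V$ with $\Lo^nF$ up to sign. We let $G$ be the group of transformations of $\Lo^nF$ generated by $\Sp(n+1)$ and $-1$.

On $\Sym^kH\otimes\Lo^dE$ the standard Laplacian is
$$\Box=\nabla^*\nabla+2k(k+2)+2d(2n+2-d).$$
By \cite[Proposition 2.6]{sw}, the Dirac operator $D_{l,d}$ twisted with $\Sym^lH\otimes\Lo^dE$ satisfies
\begin{equation}\label{twist}
D_{l,d}^2=\Box-2(l+d-n)(l-d+n+2)
\end{equation}
on every $\Sp(1)\times\Sp(n)$--summand of the twisted spinor bundle. The bundle $\Sym^kH\otimes\Lo^dE$ occurs in $\spb_n\otimes\Sym^{n+k}H\otimes\Lo^dE$. Hence, as in \cite{sw},
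\begin{equation}\label{low}
\Box\ \ge\ 2(k+d)(k-d+2n+2)\qquad\text{on }\Sym^kH\otimes\Lo^dE.
\end{equation}

\begin{Proposition}\label{lift}
If an eigenvalue has defect $\delta<4n$, then the smallest eigenvalue $\mu$ of $\nh^*\nh$ on $V$ satisfies $0\le\mu\le\delta$.
\end{Proposition}
\begin{proof}
The components of an eigenspinor have $\Box$--eigenvalue $2n(n+4)+\delta<2n(n+6)$. By (\ref{low}) those in $\spb_j$, $j\ge2$, vanish. Since $\lambda\ne0$, we obtain a section $\psi$ of $V_1$ with $\|\psi\|=1$, $D^2\psi=\lambda^2\psi$ and $D\psi\in\Gamma(V_0)$. The operator $\mathcal D=\sum A_{e_i}\nabla_{e_i}$ is formally self--adjoint, and $\mathcal D\psi=\phi_0+\phi_-$ with $\phi_0=D\psi$ and $\phi_-\in\Gamma(V_-)$.

Regard $V_1$ as a summand of $\spb_1\otimes\Sym^2H$. By (\ref{twist}) the section $D_{2,0}\psi$ has squared norm $\lambda^2-16$, which is positive as $\lambda^2\ge\kappa/4$. It has the same $\Box$--eigenvalue as $\psi$, and it takes values in
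$$(\Sym^2H\otimes\Lo^nE)\ \oplus\ \big((\Sym^4H\oplus\Sym^2H)\otimes\Lo^{n-2}E\big)\ \oplus\ V_-\,.$$
By (\ref{low}) only the last component survives. The representation $V_-$ occurs once in $TM\otimes V_1$, so this component is a universal multiple of $\phi_-$. Consequently $\phi_0$, $\psi$ and $\phi_-$ have the same $\Box$--eigenvalue, and
$$\|\phi_0\|=|\lambda|,\qquad\|\phi_-\|=\gamma\sqrt{\lambda^2-16},\qquad\gamma=\gamma(n)>0 .$$
For $\Psi=x_0\phi_0/\|\phi_0\|+x_1\psi+x_-\phi_-/\|\phi_-\|$ we conclude that
$$\|\nh\Psi\|^2=\delta|x|^2+\sum_ja_j|x_j|^2-4\operatorname{Re}\Big(\overline{x_1}\,\big(|\lambda|\,x_0+\gamma\sqrt{\lambda^2-16}\;x_-\big)\Big),$$
where the $a_j$ depend only on $n$.

On $\HP^n$, where $\delta=0$, a non--zero section of this form is parallel: it is the augmented eigenspinor of \cite{ksw2}, \cite[Section 5]{ksw3}. So for $\lambda^2=4n(n+3)$ the right hand side vanishes at some $x\ne0$. It does not increase when the $x_j$ are replaced by their absolute values. On $M$ we have $\delta\ge0$ by (\ref{low}) for $V_1$, and for non--negative $x_j$ the last term is non--increasing in $|\lambda|$. This choice of $x$ therefore gives $\|\nh\Psi\|^2\le\delta\|\Psi\|^2$.
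\end{proof}

\begin{Lemma}\label{equi}
Let $U$ be $V$, or $F$ if $n$ is odd, and let $U'$ be one of its irreducible $\Sp(1)\times\Sp(n)$--summands. The $U'$--component $\Psi'$ of any section $\Psi$ of $U$ satisfies
$$\Big|\,\|\Psi'\|^2-\frac{\dim U'}{\dim U}\|\Psi\|^2\Big|\le C\|\nh\Psi\|\,\|\Psi\|.$$
\end{Lemma}
\begin{proof}
For an $\Sp(1)\times\Sp(n)$--invariant Hermitian endomorphism $\Pi$ of $U$ put $\mathcal C\Pi=\sum[A_{e_i},[\Pi,A_{e_i}]]$. Integrating the divergence of the 1--form $X\mapsto\langle[\Pi,A_X]\Psi,\Psi\rangle$ gives
$$\Big|\int\langle(\mathcal C\Pi)\Psi,\Psi\rangle\Big|\le C|\Pi|\,\|\nh\Psi\|\,\|\Psi\|.$$
The operator $\mathcal C$ is symmetric, with quadratic form $\sum|[A_{e_i},\Pi]|^2$. Since the $A_X$ generate $\mathfrak{sp}(F)$, its kernel consists of the scalars. Hence its image contains the trace--free part of the projection onto $U'$.
\end{proof}

The next lemma is responsible for the smaller threshold in odd dimensions.

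\begin{Lemma}\label{odd}
If $n$ is odd and $W\not\equiv0$, then $\|\nh e\|\ge c\|e\|$ for all sections $e$ of $F$.
\end{Lemma}
\begin{proof}
Suppose that $e=(h,e')$ has norm one and that $\eta=\|\nh e\|$ is small. By Lemma \ref{equi}, $\|h\|^2=\frac1{n+1}+O(\eta)$ and $\|e'\|^2=\frac n{n+1}+O(\eta)$. The $H$--component of $\nh_Xe$ is $\nabla_Xh-X^*e'$, and $\sum|e_i^*e'|^2=4|e'|^2$. Thus $\|\nabla h\|^2=(4n+O(\eta))\|h\|^2$.

For $\eta<c$ the first eigensection $h_0$ of $\Box$ on $H$ therefore has eigenvalue less than $6(2n+3)$. Regard $H$ as a summand of $\spb_n\otimes\Sym^{n+1}H$. Then $D_{n+1,0}h_0$ has the same $\Box$--eigenvalue and takes values in a sum of bundles $\Sym^kH\otimes E$ with $k\ge2$. It vanishes by (\ref{low}), and (\ref{twist}) gives $\nabla^*\nabla h_0=4nh_0$.

The unit sphere bundle of $H$ covers $S$. It has dimension $4n+3$ and Einstein constant $4n+2$, and the function $u=\operatorname{Re}\langle h_0,\cdot\rangle$ on it has Laplace eigenvalue $4n+3$. This is equality in the Lichnerowicz estimate. So $\nabla^2u=-ug$, and the gradient of $tu$ is a non--zero parallel vector field on the cone. From any point, the flow of this field in one of the two directions runs to $t=\infty$. Along the flow the norm $t^{-2}|W|$ of the curvature is constant. As $W$ is bounded, it follows that $W\equiv0$.
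\end{proof}

\section{Monotonicity Formulas}

We have $\mathrm{Ric}\ge0$ and $\operatorname{diam}M\le\pi$. As $M$ is an $\mathrm{RCD}(0,4n)$--space \cite{gkms}, volume doubling and the local Poincar\'e inequality hold with constants depending only on $n$. So do their usual consequences \cite{sturm}. Writing $u_B$ for the mean over $B$ of a function $u\ge0$, we shall use
\begin{equation}\label{heat}
u_{B_\rho(x)}\le C\,e^{\rho^2\Delta}u\,(x),\qquad
e^{\rho^2\Delta}u\,(y)\le C\,e^{2\rho^2\Delta}u\,(x),\qquad
e^{\tau\Delta}u\le C\int u
\end{equation}
for $d(x,y)\le3\rho$ and $\tau\ge1$. We shall also use the mean value inequality $\sup_{B_{\rho/2}}u\le Cu_{B_\rho}$, valid when $\Delta u\ge-C\rho^{-2}u$ on $B_\rho$.

Let $J_0=\mathrm{id}$, and let $J_1,J_2,J_3$ be a local quaternionic frame. For a bilinear form $b$ put $\overline b=\frac14\sum_{a=0}^3b(J_a\cdot,J_a\cdot)$. This is a parallel orthogonal projection, and we call $b$ {\em Hermitian} if $b=\overline b$. For a unit vector $X$ we have
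\begin{equation}\label{bisec}
\sum_{a=0}^3R(J_aX,Y,Y,J_aX)=4|Y|^2+8\sum_{a=0}^3\langle J_aX,Y\rangle^2 .
\end{equation}
Indeed, the right hand side is the value on $\HP^n$. The contribution of $W$ vanishes, because it lies in $\Lambda^2E\otimes\Lambda^2E$, which does not contain $\Sym^4E$.

Because of (\ref{bisec}), the Hermitian part of R.~Hamilton's matrix Harnack inequality \cite{ham} holds with no further curvature hypothesis. We follow his argument; its K\"ahler version is due to H.--D.~Cao and L.~Ni \cite{cn}.

\begin{Lemma}\label{harnack}
Every positive semidefinite Hermitian symmetric 2--tensor $\alpha$ satisfies
$$e^{\tau\Delta}(\dv\dv\alpha)\ \ge\ -\frac1{2\tau}\,e^{\tau\Delta}(\tr\alpha).$$
\end{Lemma}
\begin{proof}
Let $U$ be a smooth positive solution of the heat equation for $\tau\ge0$. Put $Y=\nabla\log U$ and $Q=\nabla^2\log U$. Since $M$ is Einstein,
$$(\partial_\tau-\Delta-2\nabla_Y)Q=2\sum_{i,j}R(\cdot,e_i,e_j,\cdot)\,Q(e_i,e_j)-8(n+2)Q+2Q^2+2R(\cdot,Y,Y,\cdot).$$
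Let $X$ be a unit eigenvector of $\overline Q$ for its smallest eigenvalue $\nu$. By (\ref{bisec}), the Hermitian part of the right hand side at $(X,X)$ is at least
$$2(\tr\overline Q-4n\nu)+\tfrac12\sum_a|QJ_aX|^2\ \ge\ 2\nu^2.$$
The maximum principle gives $\overline Q\ge-g/2\tau$, and hence $\overline{\nabla^2U}\ge-Ug/2\tau$. By a shift of time this also holds for the heat kernel. Now pair with $\alpha$ and integrate by parts twice.
\end{proof}

We define the {\em curvature scale} $r$, a 1--Lipschitz function, and the weight $\omega$ by
$$r(x):=\sup\{\rho\le1:\ |W|\le\rho^{-2}\text{ on }B_\rho(x)\},\qquad\omega:=r^{-2}\ \ge\ \max(1,|W|).$$
The next lemma combines monotonicity and point picking in the manner familiar from Yang--Mills theory \cite{price,nak}.

\begin{Lemma}\label{scale}
If $W\not\equiv0$, then $I_2\ge c$, and $\int\omega^p\le CI_p$ for every $p>2$.
\end{Lemma}
\begin{proof}
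The tensor $\alpha(X,Y)=\sum\langle W_{X,e_i},W_{Y,e_i}\rangle$ is Hermitian with trace $|W|^2$. The second Bianchi identity and $\dv W=0$ give $4\dv\alpha=d|W|^2$. By Lemma \ref{harnack}, the function $\tau^2e^{\tau\Delta}|W|^2$ is non--decreasing in $\tau$.

The curvature $\widehat R$ of the Ricci--flat cone satisfies $\Delta_{\M}|\widehat R|^2\ge-C|\widehat R|^3$. Since $|\widehat R|=t^{-2}|W|$, this reads
$$\Delta|W|^2\ge8(2n-1)|W|^2-C|W|^3 .$$
In particular $\max|W|\ge c$.

Suppose that $|W(y_0)|\ge\rho^{-2}$ and $d(x,y_0)\le\rho$. Then there is a point $y$ with $d(x,y)\le3\rho$ such that $\sigma:=|W(y)|^{-1/2}\le\rho$ and $|W|\le4\sigma^{-2}$ on $B_\sigma(y)$. To find it, start at $y_0$ and move to a point violating the last condition as long as there is one; each move at least halves $\sigma$. The mean value inequality and (\ref{heat}) give $\sigma^4e^{\sigma^2\Delta}|W|^2(y)\ge c$. Monotonicity and (\ref{heat}) then yield
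$$e^{2\rho^2\Delta}|W|^2(x)\ \ge\ c\rho^{-4}.$$
For every $x$ this applies with $\rho=\max(\pi,(\max|W|)^{-1/2})\le C$, and integration gives $I_2\ge c$. If $r(x)<1$, it also applies with $\rho=r(x)$. Therefore $\omega^2\le C\sup_\tau e^{\tau\Delta}|W|^2$ everywhere. The maximal operator of a symmetric diffusion semigroup is bounded on $L^{p/2}$ by a constant depending only on $p$ \cite[Chapter III]{stein}.
\end{proof}

We come to the main estimate. A direct use of the mean value inequality would give only $|\nh\Psi|\le C\eps r^{-2n}$. The optimal rates in Theorem \ref{main} depend on replacing $2n$ by $2$.

\begin{Proposition}\label{grad}
Let $\Psi$ be a section of $V$ with $\|\Psi\|=1$ and $\nh^*\nh\Psi=\mu\Psi$, where $\mu\le\eps^2$ and $0<\eps\le1$. Then
\begin{equation}\label{der}
|\nh^j\Psi|\le C\eps\,r^{-1-j},\qquad j=1,2,3.
\end{equation}
Moreover, every $G$--invariant 1--Lipschitz function $\phi$ on $\Lo^nF$ satisfies
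\begin{equation}\label{osc}
\Big|\,\phi(\Psi)-\int\phi(\Psi)\Big|\le C\eps\,r^{-1}.
\end{equation}
\end{Proposition}
\begin{proof}
From $\Delta|\Psi|^2\ge-2|\Psi|^2$ and (\ref{heat}) we get $|\Psi|\le C$. Let $\theta=\nh\Psi$, and let $\alpha$ be the Hermitian part of $\operatorname{Re}\langle\theta(\cdot),\theta(\cdot)\rangle$. In the appendix we show that
\begin{equation}\label{divdiv}
4\dv\dv\alpha\ \le\ \Delta|\theta|^2+8(n-1)|\theta|^2+\mu^2|\Psi|^2 .
\end{equation}
By Lemma \ref{harnack}, the function $U(\tau)=e^{\tau\Delta}|\theta|^2(x)$ satisfies
$$U'+\big(\tfrac2\tau+8(n-1)\big)U\ge-C\mu^2 .$$
Also $U(4\pi^2)\le C\mu$ by (\ref{heat}). Integrating backwards gives $\tau^2U(\tau)\le C\eps^2$, so that
\begin{equation}\label{morrey}
(|\theta|^2)_{B_\rho(x)}\le C\eps^2\rho^{-4}\qquad(0<\rho\le2\pi).
\end{equation}

By (\ref{bochner}) the form $\theta$ solves a homogeneous linear system, and $|\Delta\theta|\le Cr(x)^{-2}|\theta|$ on $B_{r(x)}(x)$. The mean value inequality and (\ref{morrey}) give $|\theta|\le C\eps\,r(x)^{-2}$ on half of this ball. Now pull back by the exponential map to a ball of radius $c\,r(x)$. There the Einstein equation bounds all derivatives of the curvature at scale $r(x)$, and interior estimates for (\ref{bochner}) give (\ref{der}).

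Finally $|d\phi(\Psi)|\le|\theta|$. By (\ref{der}), the value of $\phi(\Psi)$ at $x$ differs from its mean over $B_{r(x)/2}(x)$ by at most $C\eps/r(x)$. By the Poincar\'e inequality, doubling and (\ref{morrey}), its means over $B_\rho(x)$ and $B_{2\rho}(x)$ differ by at most $C\eps/\rho$. Summing over dyadic radii gives (\ref{osc}).
\end{proof}

\section{Curvature Tensors Annihilating a Primitive Vector}

In this section $F=\HH^{n+1}$ is a vector space. Suppose that $F=F'\oplus F''$ is an orthogonal sum of quaternionic subspaces of dimensions $m$ and $k$. Under the Lefschetz action of $\mathfrak{sl}_2$, the $\Sp(F')$--invariants in $\Lambda F'$ form the irreducible module $[m]$ of highest weight $m$. Similarly $\Lambda F''=\bigoplus_j[k-j]\otimes\Lo^jF''$, and $\Lo^nF$ is the multiplicity space of $[1]$ in $\Lambda F$. The Clebsch--Gordan formula gives
\begin{equation}\label{inv}
(\Lo^nF)^{\Sp(F')}\ \cong\ \Lo^{k-m+1}F''\oplus\Lo^{k-m-1}F''
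\end{equation}
as representations of $\Sp(F'')$. Summands with exponent outside $[0,k]$ are zero.

Let $\mathcal R$ be the space of algebraic curvature tensors on the real vector space $F$ with values in $\mathfrak{sp}(F)$. They are Ricci--flat.

\begin{Lemma}\label{alg}
Each $0\ne v\in\Lo^nF$ determines a possibly empty set of mutually orthogonal non--zero quaternionic subspaces $F_1,\dots,F_\ell$ of $F$. This set depends $G$--equivariantly on $v$ and has the following properties.
\begin{enumerate}
\item[(a)] Let $P_i$ be the orthogonal projection onto $F_i$, and $R_i:=R(P_i\cdot,P_i\cdot,P_i\cdot,P_i\cdot)$. There is a constant $C_v$ such that $|R-\sum R_i|\le C_v|R\cdot v|$ for all $R\in\mathcal R$.
\item[(b)] The quaternionic dimension $m_i$ of $F_i$ satisfies $2m_i\le n+2$.
\item[(c)] If $2m_i=n+1$ for some $i$, then the stabilizer of $v$ in $\Sp(n+1)$ fixes a unit vector of $F$.
\end{enumerate}
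\end{Lemma}
\begin{proof}
Let $\mathcal R_v$ be the kernel of $R\mapsto R\cdot v$. The values of its elements span an ideal $\mathfrak h$ of the annihilator of $v$ in $\mathfrak{sp}(F)$. Decompose $F$ orthogonally into a trivial $\mathfrak h$--module and non--trivial irreducible real $\mathfrak h$--modules $F_i$. By pair symmetry and the first Bianchi identity, $R=\sum R_i$ for $R\in\mathcal R_v$. This proves (a) by linear algebra. It also shows that $\mathfrak h=\bigoplus\mathfrak h_i$, where $\mathfrak h_i$ acts only on $F_i$. Hence the spaces $F_i=\mathfrak h_iF$ are quaternionic and pairwise inequivalent, and so they are unique up to order.

By the theorem of J.~Simons \cite{simons}, an irreducible holonomy system is either symmetric or transitive on the unit sphere. A symmetric system with vanishing Ricci tensor has zero curvature tensor. So the group generated by $\mathfrak h_i$ is transitive on the sphere of $F_i$. By the list of such groups \cite[7.13]{besse}, it is all of $\Sp(F_i)$. Now (b) follows from (\ref{inv}).

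If $2m_i=n+1$, then (\ref{inv}) identifies $v$ with a non--zero vector $e\in F_i^\perp$. In particular $v$ is not fixed by $\Sp(F_i^\perp)$, so no other $F_j$ has dimension $m_i$. The stabilizer of $v$ therefore preserves $F_i$, and it fixes $e$.
\end{proof}

\section{The Approximate Splitting of $\M$}

In this section we assume that $W\not\equiv0$ and that $\Psi$ is as in Proposition \ref{grad}.

\begin{Proposition}\label{split}
There is $\eps_0=\eps_0(n)\in(0,1)$ such that the following holds for $\eps\le\eps_0$. There is a Lipschitz function $\chi:M\to[0,1]$, and on its support an unordered family of at most $n+1$ triples $(m_i,f_i,w_i)$. Here $m_i$ is an integer and $f_i,w_i$ are functions, with
$$1\le m_i\le q/2,\qquad0\le f_i\le1,\qquad0\le w_i\le\omega .$$
For every $p\ge1$ they satisfy
\begin{equation}\label{A}
|W|^p\le C\Big(\chi\sum_iw_i^p+\eps\,\omega^{p+1}\Big).
\end{equation}
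For every $C^1$ function $\Xi\ge0$ on $[0,\infty)$ the expressions
$$\Theta_i:=2(1-f_i)\big(w_i\Xi'(w_i)-2m_i\Xi(w_i)\big)+4(n+1-m_i)f_i\,\Xi(w_i)$$
satisfy
\begin{equation}\label{B}
\Big|\int\chi\sum_i\Theta_i\Big|\ \le\ C\eps\int\mathbf 1_{\operatorname{supp}\chi}\sum_i\big(\omega\,\Xi(w_i)+\omega^2|\Xi'(w_i)|\big).
\end{equation}
Finally, $f_iw_i\le C\eps\,\omega^2$ whenever $m_i=1$.
\end{Proposition}

\begin{proof}
{\em Step 1: reduction to one orbit.} For each unit vector $v\in\Lo^nF$ choose $a_v>0$ such that the nearest point projection onto $Gv$ is smooth on the closed $3a_v$--neighbourhood of $Gv$. Finitely many of the open $a_v$--neighbourhoods cover the unit sphere. We fix such a finite list of vectors $v$, so that constants depending on $v$ depend only on $n$.

Put $s=L\eps$, with $L=L(n)\ge1$ to be chosen. Let $\chi$ be the function of $r$ which equals $0$ for $r\le s$, equals $1$ for $r\ge2s$, and is affine in between. On $\{r\le2s\}$ we have $1\le C\eps\omega$, so (\ref{A}) holds there. Also $|d\chi|\le C\eps\omega$. If $\{r\ge s\}$ is empty, nothing remains to be proved.

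Otherwise pick a point $x_0$ of this set. The Poincar\'e inequality gives $|\int|\Psi|-1|\le C\eps$. By (\ref{osc}) for the norm, $\Psi(x_0)$ lies within $C/L$ of the unit sphere. So for some $v$ in our list, $\phi=\dist(\cdot,Gv)$ satisfies $\phi(\Psi(x_0))\le a_v+C/L$. Here $C$ is independent of $L$. Using (\ref{osc}) again, we can fix $L$ so large that
$$\int\phi(\Psi)\le\tfrac32a_v\qquad\text{and}\qquad\phi(\Psi)\le2a_v\ \text{ on }\{r\ge s\}.$$

{\em Step 2: the dimensions.} Let $F_i$ and $m_i$ belong to $v$ as in Lemma \ref{alg}. For even $n$ we have $2m_i\le q$ by (b). For odd $n$ we must exclude $2m_i=n+1$. In that case (c) gives an equivariant map from $Gv$ to the unit sphere of $F$. Using the projection and a cut--off function, extend it to a smooth compactly supported equivariant map $e:\Lo^nF\to F$ with $|e|=1$ on $\{\phi\le2a_v\}$. By Markov's inequality $\|e(\Psi)\|^2\ge\frac14$, while $\|\nh e(\Psi)\|\le C\eps$. For small $\eps_0$ this contradicts Lemma \ref{odd}.

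{\em Step 3: the projections.} On $\{r\ge s\}$ let $\Psi'$ be the projection of $\Psi$ onto the orbit $Gv$. By Lemma \ref{alg} it determines an unordered set of smooth quaternionic linear projections $P_i$ of the bundle $F$, and hence of $T\M$. We label them locally. All estimates on $\M$ are stated at $t=1$. Since $r\ge\eps$, the chain rule and (\ref{der}) give
\begin{equation}\label{dP}
|\nh^j\Psi'|+|\nabla^jP_i|\le C\eps\,r^{-1-j},\qquad j=1,2,3 .
\end{equation}
Let $R_i$ be the restriction of $\widehat R$ to the image of $P_i$. The tensor $\widehat R\cdot\Psi'$ is the antisymmetrized second derivative of $\Psi'$. So Lemma \ref{alg}(a) yields
\begin{equation}\label{rest}
\Big|\widehat R-\sum_iR_i\Big|\le C\eps\,r^{-3}.
\end{equation}
Let $\xi=t\,\partial_t$ be the Euler field, so that $\nabla\xi=\mathrm{id}$. Define
$$w_i:=t^2|R_i|,\qquad f_i:=t^{-2}|P_i\xi|^2,\qquad Y_i:=\xi-P_i\xi .$$
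The functions $w_i$ and $f_i$ descend to $M$. On $\{r\ge2s\}$ we have $(\eps r^{-3})^p\le\eps\omega^{p+1}$, so (\ref{A}) follows from (\ref{rest}).

Since $\widehat R(\xi,\cdot,\cdot,\cdot)=0$, inequality (\ref{rest}) also gives $|R_i(\xi,\cdot,\cdot,\cdot)|\le C\eps r^{-3}$. If $m_i=1$, then $R_i$ is invariant under the unit quaternions, which act transitively on the sphere of $F_i$. Hence $|R_i(\xi,\cdot,\cdot,\cdot)|^2=\frac14f_iw_i^2$. This proves the last assertion.

{\em Step 4: the integral identity.} Differentiating the Ricci identity for $P_i$ gives
$$|[\nabla\widehat R,P_i]|\le C\big(|\nabla^3P_i|+|\widehat R|\,|\nabla P_i|\big)\le C\eps\,\omega^2 .$$
Let $a,b,b',b''$ be unit vectors in the image of $P_i$. The second Bianchi identity reads
$$(\nabla_{Y_i}\widehat R)(a,b,b',b'')=-(\nabla_a\widehat R)(b',b'',b,Y_i)-(\nabla_b\widehat R)(b',b'',Y_i,a).$$
As $P_iY_i=0$, both terms on the right are, up to sign, matrix entries of $[\nabla\widehat R,P_i]$. Together with (\ref{dP}) this gives $|\nabla_{Y_i}R_i|\le C\eps\omega^2$. Therefore
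$$Y_i(t)=(1-f_i)\,t,\qquad Y_i(w_i)=2(1-f_i)w_i+O(\eps\omega^2),\qquad\dv Y_i=4(n+1-m_i)+O(\eps\omega).$$
The Lipschitz vector field $Z=\chi\,t^{-4(n+1)}\sum_i\Xi(w_i)Y_i$ is globally defined on $\M$. By homogeneity, its flux through a level set of $t$ is independent of the level. So $\dv Z$ has mean zero on $\{t=1\}$. By the formulas above and the bound on $d\chi$, the difference $\dv Z-\chi\sum\Theta_i$ is bounded by $C\eps$ times the integrand on the right of (\ref{B}).
\end{proof}

\section{Proof of the Theorems}

\subsection{The Eigenvalue Estimate}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{scale} we have $\max|W|\ge c$, and $I_p\ge c$ for $p\ge2$. So the theorem holds if $\delta\ge\eps_0^2$. Otherwise let $\eps\in(0,\eps_0]$ be any number with $\delta\le\eps^2$. Proposition \ref{lift} provides a section $\Psi$ to which Proposition \ref{split} applies. It suffices to show that
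\begin{equation}\label{goal}
I_p\ge c\,\eps^{q-p}\ \ (p>q),\qquad\eps\max|W|\ge c,\qquad I_q\ge c\log\tfrac1\eps\ \ (n\ne3).
\end{equation}
Note that $2m_i\le q$ and $n+1-m_i\ge1$.

First take $\Xi(w)=w^p$ with $p>q$. Then $\Theta_i\ge\min(2(p-q),4)\,w_i^p$. From (\ref{A}), (\ref{B}) and Lemma \ref{scale} we obtain
\begin{equation}\label{step}
I_p\le C\eps\,I_{p+1}\qquad(p>q).
\end{equation}
As $I_{p+1}\le I_p\max|W|$, this proves the second inequality in (\ref{goal}).

Now let $n\ne3$, so that $q\ge4$. For $T\ge1$ take
$$\Xi(w)=w^q\varphi(w),\qquad\varphi(w)=\frac w{1+w}-\frac w{T+w}\,.$$
We have $|w\varphi'|\le\varphi\le\min(1,T/w)$. Hence
$$\Theta_i\ \ge\ 2w_i^{q+1}\varphi'(w_i)\ \ge\ \frac{2w_i^{q+1}}{(1+w_i)^2}-\frac{2T\omega^{q+1}}{(T+\omega)^2}\,,$$
and the integrand on the right of (\ref{B}) is at most $C\omega^q\min(\omega,T)$.

For each $\vartheta>0$ we have $w^2\le\vartheta+C_\vartheta\,w^{q+1}(1+w)^{-2}$. Insert this in (\ref{A}) with $p=2$ and integrate. Since $I_2\ge c$, the term involving $\vartheta$ can be absorbed for a small $\vartheta=\vartheta(n)$. Using (\ref{B}) and $\omega^3\le\omega^q$ we arrive at
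\begin{equation}\label{key}
c\ \le\ \int\omega^q\Big(\frac{T\omega}{(T+\omega)^2}+\eps\min(\omega,T)\Big)\qquad\text{for all }T\ge1 .
\end{equation}
For $T=1/\eps$ the bracket is at most $2\min(1,\eps\omega)$, which is at most $2(\eps\omega)^{p-q}$ when $q<p\le q+1$. With Lemma \ref{scale} this gives the first inequality in (\ref{goal}) for these $p$. By (\ref{step}) it extends to all $p>q$. Integrating (\ref{key}) over $1\le T\le1/\eps$ against $dT/T$ gives $c\log\frac1\eps\le2\int\omega^q\le CI_q$, which is the third inequality.

It remains to prove the first inequality for $n=3$. Here $q=2$ and all $m_i$ equal $1$. Given $p>2$, choose $a\in(1,2)$ with $a+1\le p$, and take $\Xi(w)=w^a$. By the last assertion of Proposition \ref{split},
$$\Theta_i=2(a-2)w_i^a+O(\eps\omega^{a+1}).$$
As before it follows that $I_a\le C\eps I_{a+1}$. The function $p\mapsto\log I_p$ is convex, so its slope over $[2,p]$ is at least its slope over $[a,a+1]$. Thus $I_p\ge(c/\eps)^{p-2}I_2$, and $I_2\ge c$.
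\end{proof}

\subsection{Weighted Grassmannians}

The orbifolds of Theorem \ref{sharp} are circle quotients of $\HP^{n+1}$ of the kind introduced in \cite{gl,bgm}, with suitably chosen weights.

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $m=q/2$, $k=n+1-m$ and $\eps=1/N$. Let $b$ be the $k\times k$ identity matrix if $n$ is even, and $b=\operatorname{diag}(2,1,\dots,1)$ if $n$ is odd. For $z=(x,y)$ in the right quaternionic vector space $\HH^{m+1}\oplus\HH^k$ define
$$K=Bz:=(ix,\ \eps\,iby),\qquad\nu(z):=z^*Bz=\nu_1(x)+\eps\,\nu_2(y),$$
where $\nu_1(x)=x^*ix$ and $\nu_2(y)=y^*iby$. Up to a factor, $K$ generates the circle action with weights $(N,\dots,N,b)$, and $\nu$ is its moment map.

Let $Z=\nu^{-1}(0)\setminus\{0\}$. Rescaling the coordinates identifies $Z$ with the cone over a complex Stiefel manifold, so $Z$ is connected. By \cite{gl,bgm}, $M_N=Z/(S^1\times\HH^*)$ is a compact quaternionic K\"ahler orbifold. The hyperk\"ahler quotient $Z/S^1$ covers its cone $\M$. The image of $Z$ in $\HP^{n+1}$ has dimension $4n+1$, so only $\pm1\in\Sp(n+2)$ fix it pointwise. The weights include $1$ and the even number $N$, so the circle acts effectively on this image. Hence $H$ descends, and $M_N$ is spin.

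{\em The curvature.} The horizontal space of $Z\to Z/S^1$ is $\mathcal H=(K\HH)^\perp$. The Levi--Civita connection of the quotient is the projection of the flat connection to $\mathcal H$. Let $\beta\le1$ be the operator norm of the compression of $B$ to $\mathcal H$. We work on the shell $1\le|z|\le2$. The formulas of Gauss and O'Neill give
\begin{equation}\label{gauss}
|W|\le C\beta^2|K|^{-2}.
\end{equation}
Since $|K|\ge\eps$, we have $\max|W|\le CN^2$. If $n=2$, then $k=1$, and $\nu=0$ implies $|x|^2\ge\eps|y|^2$. So in this case $\max|W|\le CN$.

To see that $W\not\equiv0$, fix $y_0$ with $\nu_2(y_0)\ne0$ and substitute $x=\sqrt\eps\,x'$, $y=y_0+\sqrt\eps\,y'$. As $\eps\to0$, the rescaled curvature converges to that of $\{\nu_1(x')=-\nu_2(y_0)\}/S^1\times\HH^k$. The first factor is Calabi's metric on $T^*\mathbb CP^m$, which is not flat.

{\em The integrals.} Let $\delta_0$ be the Dirac measure on $\R^3$. By the coarea formula, the measure $|K|^2\delta_0(\nu)\,dz$ on the shell projects to a multiple of the volume of $M_N$. Both $\nu_1$ and $\nu_2$ are submersions away from the origin. In particular the region $|x|\ge\frac12$ has measure at least $c$ for large $N$.

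On the region $\rho\le|x|\le2\rho$, the equation $\nu=0$ forces $|\nu_2(y)|\le4\rho^2/\eps$. This confines $y$ to a set of volume at most $C\min(1,\rho^6/\eps^3)$. For each such $y$, the integral of $\delta_0(\nu)\,dx$ is at most $C\rho^{4m-2}$ by homogeneity. As $|K|\ge|x|$ and $4m=2q$, we obtain for $p\ge1$
\begin{equation}\label{sum}
\int|K|^{-2p}\ \le\ C\sum_{\rho=1,\frac12,\frac14,\dots}\rho^{2(q-p)}\min(1,\rho^6/\eps^3).
\end{equation}
With (\ref{gauss}) this gives the three bounds for $I_p$. We also have
\begin{equation}\label{beta}
\int\beta^2|K|^{-4}\le C .
\end{equation}
For $q>2$ this follows from (\ref{sum}). For $n=3$ we have $m=1$, and $\mathcal H$ is within $C\eps/|x|$ of $\ell^\perp\oplus\HH^k$, where $\ell=ix\HH\subset\HH^2$. The diagonal entries of a matrix in $\Sp(2)$ have equal norm. So the compressions of $i$ to $\ell^\perp$ and to $\ell$ both have norm $|\nu_1(x)|/|x|^2\le C\eps/|x|^2$. Thus $\beta\le C\eps/|x|^2$. This inserts a factor $\min(1,\eps^2/\rho^4)$ in (\ref{sum}) and proves (\ref{beta}). In particular $I_2\le C$ for $n=3$.

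{\em The test spinor.} By (\ref{inv}) there is a unit vector $v\in\Lo^n(\HH^m\oplus\HH^k)$ fixed by $\Sp(m)$ and by the circle acting on $\HH^k$ with weights $b$. Indeed, for even $n$ the representation (\ref{inv}) is trivial. For odd $n$ it contains $\Lo^3\HH^k$, whose weight $(-1,1,1,0,\dots,0)$ is orthogonal to $b$.

Let $\mathcal L$ be the tautological line bundle of $\HP^{n+1}$. Over $\HP^m=\{y=0\}$ the vector $v$ defines a parallel section of $\Lo^n\mathcal L^\perp$. Extend it by parallel transport along normal geodesics, and multiply by a cut--off function of the distance which equals $1$ near $\HP^m$. The resulting smooth section $\Phi$ is independent of $N$ and invariant under our circles. Its covariant derivative vanishes along $\HP^m$, so $|\nabla\Phi|\le C\dist(\cdot,\HP^m)$.

The map $z\mapsto K\HH$ pulls $\mathcal L^\perp$ back to $\mathcal H$, and $\Phi$ to a section $\Psi$ of the Killing bundle of $M_N$. Its differential on $\mathcal H$ has norm at most $C\beta/|K|$, and its value lies within $C\eps/|K|$ of $\HP^m$. Hence $|\nh\Psi|\le C\eps\beta|K|^{-2}$, and $\|\nh\Psi\|\le C\eps$ by (\ref{beta}). For large $N$ we have $|\Psi|=1$ where $|x|\ge\frac12$. By Lemma \ref{equi}, the $V_0$--component $\psi_0$ of $\Psi$ therefore satisfies $\|\psi_0\|\ge c$.

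Let $\mathcal T\psi_0$ be the projection of $\nabla\psi_0$ onto the kernel of Clifford multiplication. The $V_0$--component of $\nh\Psi$ differs from $\nabla\psi_0$ by a term orthogonal to this kernel, so $|\mathcal T\psi_0|\le|\nh\Psi|$. On $\spb_0$ one has $|\nabla\psi_0|^2=\frac1{n+3}|D\psi_0|^2+|\mathcal T\psi_0|^2$, see \cite{ksw1} or \cite[Section 5]{habib}. With the Lichnerowicz formula this gives
$$\|D\psi_0\|^2=\frac\kappa4\,\frac{n+3}{n+2}\,\|\psi_0\|^2+\frac{n+3}{n+2}\,\|\mathcal T\psi_0\|^2 .$$
So the first eigenvalue has defect $\delta\le CN^{-2}$. The opposite inequality is Theorem \ref{main}(i) with $p=q+1$.
\end{proof}

\appendix
\section{The Energy Tensor of an Eigensection}

We prove (\ref{divdiv}). Scalar products are real, and $\nabla$ now denotes $\nh$ coupled with the Levi--Civita connection. The curvature $\Omega$ of $V$ is induced by $W$, so $\Omega(J_a\cdot,J_a\cdot)=\Omega$. It follows that $\sum_i\Omega(e_i,J_ae_i)=0$ for $a\ge1$. The same two identities hold for $\nabla_X\Omega$, and contracting the Bianchi identity with $J_1$ gives $\dv\Omega=0$. Commuting derivatives of $\theta=\nabla\Psi$ we find
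\begin{equation}\label{bochner}
(\Delta\theta)(Y)=\big(4(n+2)-\mu\big)\,\theta(Y)+2\sum_i\Omega(e_i,Y)\,\theta(e_i).
\end{equation}

Let $B=\nabla^2\Psi$, and let $\eta$ be the symmetric part of $\overline B$. Then $\overline B=\eta+\frac12\Omega\Psi$. We have $\sum_iB(e_i,e_i)=-\mu\Psi$, and $\sum_iB(e_i,J_ae_i)=0$ for $a\ge1$. Therefore
\begin{align*}
4(\dv\alpha)(Y)&=\sum_{a,i}\langle B(e_i,J_ae_i),\theta(J_aY)\rangle+\sum_{a,i}\langle\theta(J_ae_i),B(e_i,J_aY)\rangle\\
&=-\mu\langle\Psi,\theta(Y)\rangle+\sum_i\langle\theta(e_i),\,2B(e_i,Y)-4\overline B(e_i,Y)\rangle\\
&=-\tfrac\mu2\,Y|\Psi|^2+Y|\theta|^2-4\sum_i\langle\theta(e_i),\eta(e_i,Y)\rangle .
\end{align*}
In the last line we used $B(e_i,Y)-\Omega(e_i,Y)\Psi=B(Y,e_i)$.

On $TM$ we have $\frac12\sum_iR_{e_i,J_ae_i}=-4nJ_a$ for $a\ge1$, as on $\HP^n$, because $W$ does not contribute. Hence $\sum_i(\nabla^2_{e_i,J_ae_i}\theta)(J_aY)=-4n\,\theta(Y)$ for $a\ge1$. With (\ref{bochner}) this gives
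$$4(\dv\eta)(Y)=(\Delta\theta)(Y)-12n\,\theta(Y)-2\sum_i\Omega(e_i,Y)\,\theta(e_i)=-\big(\mu+8(n-1)\big)\,\theta(Y).$$
The curvature $\Omega$ has cancelled. Now take the divergence of the formula for $\dv\alpha$. Using $\langle B,\eta\rangle=|\eta|^2$ and $\Delta|\Psi|^2=2|\theta|^2-2\mu|\Psi|^2$, we obtain
$$4\dv\dv\alpha=\Delta|\theta|^2+8(n-1)|\theta|^2+\mu^2|\Psi|^2-4|\eta|^2 .$$
This implies (\ref{divdiv}).\hfill$\Box$

\end{document}
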